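\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\un}{\mathbf{1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mot}{\operatorname{\bf Mot}}
\newcommand{\Chow}{\operatorname{\bf Chow}}
\newcommand{\rat}{{\operatorname{rat}}}
\newcommand{\num}{{\operatorname{num}}}
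\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\perf}{{\operatorname{perf}}}
\newcommand{\ttto}{\dashrightarrow}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newcounter{spec}
\newenvironment{thlist}{\begin{list}{\rm{(\roman{spec})}}%
{\usecounter{spec}\labelwidth=20pt\itemindent=0pt\labelsep=10pt}}%
{\end{list}}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{rks}[thm]{Remarks}
\numberwithin{equation}{section}
\begin{document}
\title[Birational motives without inverting the characteristic]{Pure birational motives without inverting the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

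\begin{abstract}
Kahn and Sujatha proved that killing the Lefschetz motive in the category of effective pure motives amounts to killing the non-dominant correspondences, provided the exponential characteristic $p$ is invertible in the coefficients. We extend their theorem to all coefficient rings and all adequate equivalence relations: it suffices to invert the Frobenius morphisms instead of $p$. We then show that, for rational or algebraic equivalence, the theorem in its original form fails over every imperfect field and for every ring in which $p$ is not invertible. The counterexamples are explicit correspondences between surfaces. We also treat low dimensions without inverting anything.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $F$ be a field of characteristic $p>0$, and let $\sM$ be the category of effective pure motives over $F$ with coefficients in a commutative ring $A$, modulo an adequate equivalence relation $\sim$. In \cite{KS}, Kahn and Sujatha compare three ways of making $\sM$ birational:
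\[\sM/\sL\to S_b^{-1}\sM\to \sM/\sI.\]
Here $\sL$ is the ideal of morphisms factoring through a multiple $M\otimes \bL$ of the Lefschetz motive, $S_b$ is the set of birational morphisms, and $\sI$ is the ideal of correspondences which do not dominate their source. For rational equivalence, the morphisms from $h(X)$ to $h(Y)$ in the third category form the group $CH_0(Y_{F(X)})\otimes A$.

Their main theorem \cite[Th. 2.4.1 and Cor. 2.4.2]{KS} says that both functors are isomorphisms when the pair $(A,\sim)$ is extendible and \emph{$p$ is invertible in $A$}. The last hypothesis comes from Gabber's alterations, as it does in the triangulated theories of Bondarko \cite{bondarko} and Kelly \cite{kelly}. To our knowledge, later uses of the theorem all keep it or assume characteristic $0$: see for instance \cite{vial} and \cite[\S 4]{kumallagov}. This paper studies what happens without it.

Our first result is a form of the theorem with no hypothesis on $F$, $A$ or $\sim$ (Theorem \ref{tmain}). Write $\phi_Y^n:Y\to Y^{(n)}$ for the iterated relative Frobenius morphism.

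\begin{itemize}
\item If $\gamma:h(X)\to h(Y)$ lies in $\sI$, then $\phi^n_Y\circ\gamma$ lies in $\sL$ for large $n$. Hence the three categories above become isomorphic once the Frobenius morphisms are inverted.
\item The resulting category is the localisation of $\sM$ at the purely inseparable alterations. For rational equivalence, its morphisms are given by
\[\Hom(h(X),h(Y))=CH_0(Y_{F(X)^\perf})\otimes A,\]
where $F(X)^\perf$ is the perfect closure of $F(X)$.
\end{itemize}

If $p$ is invertible in $A$, the Frobenius morphisms are already invertible and this is the theorem of Kahn and Sujatha. In general, inverting Frobenius neither inverts $p$ nor kills all $p$-torsion.

One would prefer to invert nothing, that is, to have $\sL=\sI$ for all coefficients. Our second result disproves this (Theorem \ref{tcounter} and Corollary \ref{csharp}).

\begin{itemize}
\item Let $F$ be any imperfect field and let $\sim$ be rational or algebraic equivalence. Then $\sL=\sI$ \emph{if and only if} $p$ is invertible in $A$.
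\item If $p$ is not invertible, then $\sM/\sI$ is not the localisation of $\sM$ at any set of morphisms. For instance, there are a curve $C$ and a surface $Y$ over $F$ such that the map
\[S_b^{-1}\Chow^\eff(F,\Z)(h(C),h(Y))\to CH_0(Y_{F(C)})\]
is not injective.
\item The integer $n$ in the first result is unbounded, already for correspondences between surfaces over $F$.
\end{itemize}

The obstruction is the quotient $\sI/\sI^2$. We detect it on a surface fibred over a curve, which has a section over a purely inseparable extension of degree $q$, although the degree of any multisection over the separable closure is divisible by $q$. This surface is the quotient of a product of two curves by a $p$-group, in the manner of Igusa's surface with nonreduced Picard scheme \cite{igusa}. For a related doubt about imperfect fields in the triangulated setting, see Annala, Satriano and Sundbo \cite[Rk. 3.7]{ass}.

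Finally, over any field we have $\sL=\sI^2$ on correspondences whose target has dimension $\le 2$ (Theorem \ref{tsurf}). Over a perfect field we have $\sL=\sI$ when the target has dimension $\le 2$ or the source has dimension $\le 4$. We do not settle the equality $\sL=\sI$ over perfect fields outside this range; it would follow from resolution of singularities.

Section \ref{s1} fixes notation. The main theorem is proven in Section \ref{s2}, the counterexamples are given in Section \ref{s3}, and Section \ref{s4} deals with low dimensions.

\section{Review of birational motives}\label{s1}

\subsection{Conventions} We fix a separable closure $F_s$ and an algebraic closure $\bar F\supseteq F_s$ of $F$, and write $\bar X=X_{\bar F}$. A \emph{variety} is an integral separated scheme of finite type over the base field; it need not be geometrically integral. Extension of scalars sends the cycle of a subvariety $V$ to the fundamental cycle of the possibly nonreduced scheme $V_E$. It commutes with proper push-forward, flat pull-back and intersection products \cite[Ex. 6.2.9]{fulton}. We say that a cycle is \emph{defined over} a subfield if it is obtained in this way from a cycle over that subfield.

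Let $(A,\sim)$ be an adequate pair in the sense of \cite[\S 1.1]{KS}: a commutative ring, and an adequate equivalence relation on cycles with coefficients in it. We put $\sM=\Mot^\eff_\sim(F,A)$ and $M(1)=M\otimes\bL$. Motives are covariant, so that for smooth projective varieties $X,Y$
\begin{equation}\label{eqhom}
\sM(h(X)(i),h(Y)(j))=\sZ^\sim_{\dim X+i-j}(X\times Y,A).
\end{equation}
A morphism or rational map of varieties acts through the closure of its graph.

\subsection{Three ideals}

\begin{defn} Let $X,Y$ be smooth projective varieties. We define three submodules of $\sM(h(X),h(Y))$:
\begin{itemize}
\item $\sL(X,Y)$ consists of the morphisms factoring through $M(1)$ for some $M\in \sM$;
\item $\sI(X,Y)$ is generated by the subvarieties of $X\times Y$ of dimension $\dim X$ which do not dominate $X$;
\item $\sI^2(X,Y)$ is generated by the compositions $\gamma_2\circ\gamma_1$, where $\gamma_1\in \sI(X,X_1)$, $\gamma_2\in \sI(X_1,Y)$ and $X_1$ is any smooth projective variety.
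\end{itemize}
\end{defn}

In the definition of $\sL(X,Y)$ one may take $M=h(T)$, with $T$ smooth projective but possibly disconnected. Thus \emph{each of these three $A$-modules is generated by the image of its counterpart for the pair $(\Z,\rat)$}. We shall use this without further comment.

\begin{lemma}\label{lideal} a) The modules $\sI(X,Y)$ extend to an ideal $\sI$ of $\sM$. For an extendible pair, it is the ideal $\sI_\sim$ of \cite{KS}. For rational equivalence,
\[(\sM/\sI)(h(X),h(Y))=CH_0(Y_{F(X)})\otimes A.\]
b) In $\sM/\sI$, the graph of a composition of dominant rational maps is the composition of their graphs. A dominant rational map inducing a purely transcendental extension of function fields is invertible there.\\
c) We have $\sL\subseteq \sI^2\subseteq\sI$.
\end{lemma}

\begin{proof} For rational equivalence, a) and b) are \cite[2.3.4, 2.3.6 and 2.3.7]{KS}. The general case follows by passing to the quotient. The comparison with $\sI_\sim$ results from the localisation sequence in the definition of an extendible pair \cite[2.3.1]{KS}.

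For c), the projector defining $h(T)(1)$ in $h(T\times \P^1)$ is supported over $T\times\{\infty\}$. So the identity of $M(1)$ lies in $\sI$. It is idempotent, hence lies in $\sI^2$.
\end{proof}

We shall use the theorem of Kahn and Sujatha in the following form. It is their statement for the pair $(\Z[1/p],\rat)$, with denominators cleared.

\begin{thm}[\protect{\cite[Th. 2.4.1]{KS}}]\label{tKS} For the pair $(\Z,\rat)$, every element of $\sI(X,Y)/\sL(X,Y)$ is killed by a power of $p$.
\end{thm}

\subsection{Localisations}\label{sloc} For a set $S$ of morphisms of an additive category $\sN$, we write $\sN\to S^{-1}\sN$ for the universal additive functor inverting $S$. It is the Gabriel--Zisman localisation at the finite direct sums of identities and members of $S$ \cite[\S A.3]{KS}.

For an $F$-scheme $X$, let $X^{(n)}$ be its base change along the $p^n$-th power map $F\to F$, and let $\phi^n_X:X\to X^{(n)}$ be the relative Frobenius morphism. We consider the following sets of maps between smooth projective varieties:
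\begin{itemize}
\item $\Phi$: the morphisms $\phi_X^n$;
\item $S_b^w$: blow-ups with smooth centres, and their compositions;
\item $S_b$: birational morphisms;
\item $S_i$: dominant morphisms inducing a finite purely inseparable extension of function fields;
\item $\tilde S_{ri}$: dominant rational maps $X\ttto Y$ such that $F(X)$ is finite and purely inseparable over a purely transcendental extension of $F(Y)$.
\end{itemize}
Thus $S_b^w\cup \Phi\subseteq S_b\cup\Phi\subseteq S_i\subseteq \tilde S_{ri}$. All the sets considered in \cite[\S 2.1]{KS} lie between $S_b^w$ and $\tilde S_{ri}$.

\section{Birational motives up to Frobenius}\label{s2}

\subsection{Frobenius and cycles} For a cycle $\alpha$ on $X$, let $\alpha^{(n)}$ be the cycle on $X^{(n)}$ obtained by extension of scalars. The next lemma is a form of the classical fact that Frobenius acts on $\bL$ as multiplication by $p$ (compare \cite{soule} over finite fields). We need it as an identity of cycles rather than of cycle classes, because we are going to divide it by a power of $p$.

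\begin{lemma}\label{lfrob} a) If $V$ is a variety of dimension $m$, then
\[(\phi^n_{V})_*[V]=p^{nm}[V^{(n)}].\]
b) Let $X,Y$ be smooth projective varieties and let $\alpha$ be a cycle of dimension $\dim X+r$ on $X\times Y$, with $r\ge 0$. Then we have an equality of cycles on $X\times Y^{(n)}$:
\[(1\times \phi^n_Y)_*\alpha=p^{nr}(\phi^n_X\times 1)^*\alpha^{(n)}.\]
\end{lemma}

\begin{proof} a) Both sides are multiples of $[(V^{(n)})_\red]$. After shrinking $V$, there is a finite flat morphism $g:V\to U$, of degree $e$ say, onto an open subset of $\A^m$. The map $g^{(n)}_*$ sends both sides to $e\,p^{nm}[U^{(n)}]$, so they are equal.

b) Let $d=\dim X$. The morphism
\[u=\phi^n_X\times 1:X\times Y^{(n)}\to X^{(n)}\times Y^{(n)}\]
is a homeomorphism, finite and flat of degree $p^{nd}$. Hence $u_*$ is injective on cycles and $u_*u^*=p^{nd}$. Since $u\circ(1\times\phi^n_Y)=\phi^n_{X\times Y}$, part a) shows that $u_*$ sends both sides to $p^{n(d+r)}\alpha^{(n)}$.
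\end{proof}

Taking $r=0$, we get for every Chow correspondence $\gamma:h(X)\to h(Y)$
\begin{equation}\label{eqnat}
\phi^n_Y\circ\gamma=\gamma^{(n)}\circ\phi^n_X.
\end{equation}

The next lemma isolates the construction used in the proof of \cite[Th. 2.4.1]{KS}.

\begin{lemma}\label{lalt} Let $X,Y$ be smooth projective varieties and $d=\dim X$. Let $Z\subset X$ be a closed subvariety of codimension $r\ge 1$. Let $T$ be a smooth projective variety and $\pi:T\to Z$ a surjective, generically finite morphism of degree $N$.\\
a) For any $d$-cycle $\beta$ on $T\times Y$, the class of $(\pi\times 1)_*\beta$ lies in $\sL(X,Y)$.\\
b) If $V\subseteq Z\times Y$ is a closed subvariety of dimension $d$ dominating $Z$, there is a $d$-cycle $\beta$ on $T\times Y$ such that $(\pi\times 1)_*\beta=N[V]$ as cycles.
\end{lemma}

\begin{proof} a) By \eqref{eqhom} and \cite[Prop. 16.1.1]{fulton}, this class is the composition
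\[h(X)\xrightarrow{\ {}^t\Gamma_\pi\ } h(T)(r)\xrightarrow{\ \beta\ } h(Y).\]

b) The generic fibre of $V\to Z$ is a cycle on $Y_{F(Z)}$. Extend scalars to $F(T)$, and take for $\beta$ the closure of the result in $T\times Y$, keeping the multiplicities. The formula holds because $[F(T):F(Z)]=N$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{tmain} Let $F$ be any field of characteristic $p$ and let $(A,\sim)$ be any adequate pair.\\
a) For any smooth projective varieties $X,Y$ and any $\gamma\in \sI(X,Y)$, we have $\phi^n_Y\circ \gamma\in \sL(X,Y^{(n)})$ for all large $n$.\\
b) For any set $S$ with $S_b^w\cup\Phi\subseteq S\subseteq \tilde S_{ri}$, the identity of $\sM$ induces isomorphisms of categories
\[\Phi^{-1}(\sM/\sL)\iso S^{-1}\sM\iso \Phi^{-1}(\sM/\sI).\]
c) If $\sim$ is rational equivalence then, for $S$ as in b),
\[(S^{-1}\sM)(h(X),h(Y))=CH_0(Y_{F(X)^\perf})\otimes A.\]
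\end{thm}

\begin{proof} a) We may assume that $(A,\sim)=(\Z,\rat)$ and that $\gamma=[V]$, where $V$ is a subvariety whose image $Z$ in $X$ has codimension $r\ge 1$. By Theorem \ref{tKS}, a power of $p$ kills $\phi^n_Y\circ\gamma$ modulo $\sL$. It is therefore enough to find an integer $N'$ prime to $p$ such that
\begin{equation}\label{eqgoal}
N'\,\phi^n_Y\circ\gamma\in \sL\quad\text{for large $n$.}
\end{equation}

Suppose first that there is a morphism $\pi:T\to Z$ as in Lemma \ref{lalt}. Write its degree as $N=p^eN'$ with $N'$ prime to $p$, and choose $\beta$ with $(\pi\times 1)_*\beta=N[V]$. The cycle $\beta$ has dimension $\dim T+r$. Lemma \ref{lfrob} b), applied to $T\times Y$, gives an equality of cycles on $X\times Y^{(n)}$:
\[N\,(1\times\phi^n_Y)_*[V]=(\pi\times 1)_*(1\times\phi^n_Y)_*\beta=p^{nr}(\pi\times 1)_*\beta_n,\]
where $\beta_n=(\phi_T^n\times 1)^*\beta^{(n)}$. The group of cycles is torsion-free, so for $n\ge e$
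\[N'\,(1\times\phi^n_Y)_*[V]=p^{nr-e}(\pi\times 1)_*\beta_n.\]
Now \eqref{eqgoal} follows from Lemma \ref{lalt} a).

In general we use de Jong's theorem \cite[Th. 4.1]{dJ}: a projective variety over a perfect field is the image of a smooth projective variety under a generically finite morphism. Apply it to $(Z_{F^\perf})_\red$. The resulting variety and its morphism to $Z_{F^\perf}$ descend to $F^{1/p^m}$ for some $m$. The $p^m$-th power map identifies $F^{1/p^m}$ with $F$, and $Z_{F^{1/p^m}}$ with $Z^{(m)}$. So there is a morphism $T\to (Z^{(m)})_\red$ as in Lemma \ref{lalt}, with $T$ smooth over $F$.

The class $\gamma^{(m)}$ is a multiple of $[(V^{(m)})_\red]$. By the first case, $N'\phi^n_{Y^{(m)}}\circ \gamma^{(m)}$ lies in $\sL$ for some $N'$ prime to $p$ and large $n$. Composing with $\phi^m_X$ and using \eqref{eqnat}, we get $N'\phi_Y^{m+n}\circ\gamma\in \sL$.

b) By the universal properties, it suffices to show that the following conditions are equivalent for an additive functor $H$ on $\sM$ which inverts $\Phi$:
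\begin{thlist}
\item $H$ kills $\sL$;
\item $H$ kills $\sI$;
\item $H$ inverts $\tilde S_{ri}$;
\item $H$ inverts $S_b^w$.
\end{thlist}

Part a) gives (i) $\Rightarrow$ (ii), and (iii) $\Rightarrow$ (iv) is trivial. The blow-up of $T\times \P^2$ along $T\times\{\text{point}\}$ has motive $h(T\times\P^2)\oplus h(T)(1)$, which gives (iv) $\Rightarrow$ (i).

Assume (ii). By Lemma \ref{lideal} b), to prove (iii) it is enough to treat a dominant rational map $f:X\ttto Y$ with $F(X)/F(Y)$ finite and purely inseparable. For large $n$, the subfield $F(X^{(n)})=F\cdot F(X)^{p^n}$ of $F(X)$ is contained in $F(Y)$. This gives $g:Y\ttto X^{(n)}$ with $g\circ f=\phi^n_X$ and $f^{(n)}\circ g=\phi^n_Y$. By Lemma \ref{lideal} b) again, $H(g)$ has a left and a right inverse. So $H(g)$ is invertible, and so is $H(f)$.

c) Let $\sN=\sM/\sI$. Extension of scalars preserves $\sI$, so $M\mapsto M^{(1)}$ is an endofunctor of $\sN$. By \eqref{eqnat}, the Frobenius morphisms extend to a natural transformation $\phi_M:M\to M^{(1)}$, and we have $(\phi_M)^{(1)}=\phi_{M^{(1)}}$. These two properties imply that the groups
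\[\varinjlim_n \sN(M,M'^{(n)})\]
are the morphisms of an additive category, the composition of $f:M\to M'^{(m)}$ and $g:M'\to M''^{(n)}$ being $g^{(m)}\circ f$.

In this category $\phi_M$ is invertible: its inverse is represented by the identity of $M^{(1)}$. An additive functor $H$ on $\sN$ which inverts $\Phi$ inverts every $\phi_M$, and it extends uniquely to this category by $f\mapsto H(\phi_{M'}^m)^{-1}H(f)$. So the category is $\Phi^{-1}\sN$. With $K=F(X)$, Lemma \ref{lideal} a) now gives
\[(S^{-1}\sM)(h(X),h(Y))=\varinjlim_n CH_0((Y_K)^{(n)})\otimes A,\]
where twists are taken over $K$ and the transition maps are push-forwards by relative Frobenius. By Lemma \ref{lfrob} a) over $K$, on $0$-cycles these are the maps $\alpha\mapsto\alpha^{(1)}$. After identifying $(Y_K)^{(n)}$ with $Y_{K^{1/p^n}}$, they become the extensions of scalars. The limit is thus $CH_0(Y_{K^\perf})\otimes A$.
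\end{proof}

\begin{rks}\label{rmain} 1) If $p$ is invertible in $A$, the members of $\Phi$ are invertible in $\sM$ \cite[Lemma 1.7.1]{KS}. Then Theorem \ref{tmain} gives back \cite[Th. 2.4.1 and Cor. 2.4.2]{KS}, whether or not the pair is extendible.

2) The localisation of Theorem \ref{tmain} retains $p$-primary information. In $S_i^{-1}\Chow^\eff(F,\Z)$ we have $\End(\un)=\Z$. If $F$ is algebraically closed and $E$ is an ordinary elliptic curve, then $\Hom(\un,h(E))=\Z\oplus E(F)$ has elements of order $p^n$ for every $n$.
\end{rks}

\section{Counterexamples over imperfect fields}\label{s3}

In this section we write $k=F_s$ and $\bar k=\bar F$. The extension $\bar k/k$ is purely inseparable, so $\bar X\to X$ is a homeomorphism for any $k$-scheme $X$. Correspondences are relative to $(\Z,\rat)$ unless another pair is specified.

\subsection{The action of $\sI$ on $1$-cycles}

\begin{lemma}\label{lact} Let $X,Y$ be smooth projective $k$-varieties. Let $V\subset X\times Y$ be a closed subvariety of dimension $d=\dim X$ which does not dominate $X$. There exist an integer $\mu\ge 1$, a divisor $H$ on $\bar X$ and a $1$-cycle $c_0$ on $\bar Y$ such that:
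\begin{thlist}
\item for any $c\in CH_1(\bar X)$, the cycle $[V]_*c$ is algebraically equivalent to $\mu\,(H\cdot c)\,c_0$;
\item $\mu H$ is defined over $k$;
\item $\mu c_0$ is defined over $k$.
\end{thlist}
\end{lemma}

\begin{proof} Let $Z$ be the image of $V$ in $X$. If $Z$ has codimension $\ge 2$, Chow's moving lemma moves any $1$-cycle off $\bar Z$, and we take $H=0$, $c_0=0$.

Assume that $Z$ is a divisor. Write $[\bar V]=\mu[V']$ and $[\bar Z]=\nu[Z']$ with $V'$ and $Z'$ integral, and put $H=Z'$. The integers $\nu$ and $\mu$ are the lengths of the local rings of $\bar Z$ and $\bar V$ at their generic points. The second ring is flat over the first, since $k(V)$ is flat over $k(Z)$. Hence $\nu$ divides $\mu$ \cite[Lemma A.4.1]{fulton}, which proves (ii).

Let $U\subseteq Z'$ be a smooth dense open subset over which $V'\to Z'$ is flat. The fibres $[V'_z]$, for $z\in U(\bar k)$, are algebraically equivalent $1$-cycles on $\bar Y$. Let $c$ be a curve in an open subset of $\bar X$ which meets $Z'$ properly and only inside $U$, and write $Z'\cdot c=\sum m_z[z]$. Refined intersection products commute with flat pull-back \cite[Th. 6.2]{fulton}, so
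\begin{equation}\label{eqslice}
[V']\cdot [c\times \bar Y]=\sum_z m_z\,[\{z\}\times V'_z].
\end{equation}
Since $Z'-U$ has codimension $\ge 2$ in $\bar X$, the moving lemma shows that the complete curves of this kind generate $CH_1(\bar X)$. So (i) holds with $c_0=[V'_z]$, for any $z\in U(\bar k)$.

It remains to choose $z$ so that (iii) holds. Near a point of $U(\bar k)$, take \'etale coordinates $t_1,\dots,t_d$ on $X$, defined over $k$. After renumbering, $dt_1,\dots,dt_{d-1}$ form a basis of the cotangent space of $Z'$ at this point. So there is an open subset $X^0\subseteq X$ on which $g=(t_1,\dots,t_{d-1})$ is a smooth morphism, such that $Z'\cap \bar X^0$ is nonempty, contained in $U$ and \'etale over $\A^{d-1}_{\bar k}$. The image of $Z'\cap \bar X^0$ is open, and it contains a $k$-rational point $x$ because $k$ is infinite.

The smooth $k$-curve $c=g^{-1}(x)$ meets $Z'$ transversally over $\bar k$; let $z$ be one of the intersection points. The intersection of $V$ with $c\times Y$ in $X^0\times Y$ is proper, so it defines a cycle over $k$. Take the part of this cycle lying over the image of $z$ in $X$. As $\bar X\to X$ is injective, \eqref{eqslice} shows that its extension to $\bar k$ is $\mu[\{z\}\times V'_z]$. Pushing it forward to $Y$ proves (iii).
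\end{proof}

\begin{cor}\label{cact} Let $X,Y$ be smooth projective over $k$, let $\gamma\in\sI(X,Y)$ and let $c\in CH_1(\bar X)$.\\
a) The cycle $\gamma_*c$ is algebraically equivalent to a cycle defined over $k$.\\
b) If an integer $m$ divides $E\cdot c$ for every divisor $E$ on $X$, then $\gamma_*c$ is divisible by $m$ modulo algebraic equivalence.\qed
\end{cor}

\subsection{Two curves} Fix a power $q=p^n\ge 3$. Let $G\subset \G_a$ be the kernel of $\wp:u\mapsto u^q-u$. It is a finite \'etale group scheme over $\F_p$, with $G(k)=\F_q$. For $a\in F$, put
\[i(a)=[k(a^{1/q}):k].\]
This integer divides $q$. If $a\notin F^p$, then $a\notin k^p$, and $i(a^{p^j})=q/p^j$ for $0\le j\le n$.

Let $C_a\subset\P^2_F$ be the curve with equation
\[z^q-t^{q-1}z=a\,s^q+t\,s^{q-1}\]
in the coordinates $(s:t:z)$. The group $G$ acts on it by $z\mapsto z+ut$, and fixes the geometric point $P=(1:0:a^{1/q})$.

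\begin{lemma}\label{lC} a) The curve $C_a$ is smooth and geometrically connected.\\
b) The $G$-invariant classes in $\Pic(\bar C_a)$ are the multiples of $P$. The group $\Pic(\bar C_a)$ has no $p$-torsion.\\
c) If the class $mP$ comes from $\Pic(C_{a,k})$, then $i(a)$ divides $m$.
\end{lemma}

\begin{proof} a) At a singular point, the derivative with respect to $z$ gives $t=0$. Since $q\ge 3$, the derivative with respect to $t$ then gives $s=0$, and the equation gives $z=0$. So $C_a$ is a smooth plane curve.

b) The map $(s:t):\bar C_a\to \P^1$ is a Galois covering with group $\F_q$. It is \'etale over $t\ne 0$, and its fibre over $t=0$ is $qP$. Hence any invariant \emph{divisor} is linearly equivalent to a multiple of $P$.

The obstruction to representing an invariant class by an invariant divisor lies in $H^1(\F_q,\bar k(C_a)^*/\bar k^*)$. By Hilbert's Theorem 90, this group injects into $H^2(\F_q,\bar k^*)$, which is $0$ because $\bar k^*$ is uniquely $p$-divisible. This proves the first assertion. A $p$-group acting on a nonzero finite $\F_p$-vector space fixes a nonzero vector. As $\Z P$ is torsion-free, the second assertion follows.

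c) The integers $m$ in question form a subgroup $m_0\Z$. It contains $q$, because $qP$ is a line section. If $m_0=q$ we are done. Otherwise $m_0\le q/p<q-1$.

Put $t=1$ and $w=z-a^{1/q}s$. The affine curve $\bar C_a-\{P\}$ has equation
\[w^q-w=s^{q-1}+a^{1/q}s.\]
The functions $s$ and $w$ have poles of order $q$ and $q-1$ at $P$. The monomials $w^is^j$ with $0\le i<q$, $j\ge 0$ form a basis of the coordinate ring, and their pole orders are distinct. So a nonconstant function in this ring has a pole of order at least $q-1$, and $h^0(m_0P)=1$.

The line bundle on $C_{a,k}$ with class $m_0P$ thus has a nonzero section, unique up to a scalar, and the divisor $m_0P$ is defined over $k$. It must be a multiple of the closed point of $C_{a,k}$ under $P$, which has degree $i(a)$.
\end{proof}

Our second curve is the classical Artin--Mumford curve
\[\Gamma:\quad (x^q-x)(y^q-y)=1.\]
More precisely, $\Gamma\subset \P^1\times\P^1$ is the inverse image under $\wp\times\wp$ of the closure of the curve $\xi\eta=1$. We let $G$ act on it by $(x,y)\mapsto (x+u,y+u)$. The following is well known (cf. \cite{subrao}).

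\begin{lemma}\label{lGamma} The curve $\Gamma$ is smooth, geometrically connected and ordinary, and $G$ acts freely on it.
\end{lemma}

\begin{proof} It is the fibre product of two coverings of $\P^1$ by smooth curves with disjoint branch loci, hence is smooth. It has bidegree $(q,q)$, hence is geometrically connected of genus $(q-1)^2$. A nonzero element of $\F_q$ fixes only the point $(\infty,\infty)$ of $\P^1\times\P^1$, which is not on $\Gamma$.

The projection $y:\bar\Gamma\to \P^1$ is Galois with group $\F_q$, totally ramified over $q$ points and \'etale elsewhere. By the Deuring--Shafarevich formula \cite[Cor. 1.8]{crew}, the $p$-rank $\sigma$ of $\Gamma$ satisfies $\sigma-1=-q+q(q-1)$. So $\sigma=(q-1)^2$.
\end{proof}

\subsection{A surface} The diagonal action of $G$ on $C_a\times\Gamma$ is free, so
\[Y_a=(C_a\times \Gamma)/G\]
is a smooth, projective, geometrically connected surface over $F$. It has a smooth fibration $Y_a\to \Gamma/G$. Let $f_a\simeq C_a$ be the fibre over the image of the rational point $b_0=(0,\infty)$ of $\Gamma$. Over $F(a^{1/q})$, the fibration has the section
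\[D=(\{P\}\times\Gamma)/G,\qquad D\cdot f_a=1.\]

\begin{prop}\label{pindex} For any divisor $E$ on $Y_{a,k}$, the integer $E\cdot f_a$ is divisible by $i(a)$.
\end{prop}

\begin{proof} Let $m=E\cdot f_a$, and let $\mathcal{E}$ be the pull-back of $\sO(E)$ to $(C_a\times\Gamma)_k$. It defines a morphism
\[\psi:\bar\Gamma\to \Pic^m_{\bar C_a},\qquad b\mapsto \mathcal{E}_{|\bar C_a\times\{b\}}.\]
The image of the induced homomorphism of Jacobians is an ordinary abelian variety by Lemma \ref{lGamma}, and it has no point of order $p$ by Lemma \ref{lC} b). So this image is $0$, and $\psi$ is constant.

The bundle $\mathcal{E}$ is $G$-invariant, so $u^*\psi(ub_0)=\psi(b_0)$ for $u\in \F_q$. Therefore the class $\psi(b_0)$ is invariant, and it equals $mP$ by Lemma \ref{lC} b). It comes from $\Pic(C_{a,k})$ because $b_0$ is rational. We conclude by Lemma \ref{lC} c).
\end{proof}

Combining this with Corollary \ref{cact} a), we get for any smooth projective $k$-variety $X_1$:
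\begin{equation}\label{eqdiv}
i(a)\mid \gamma_*c\cdot f_a\qquad\text{for $\gamma\in \sI(X_1,Y_{a,k})$ and $c\in CH_1(\bar X_1)$.}
\end{equation}

For $a,b\in F$ and $\gamma\in CH_2(Y_a\times Y_b)$, define
\[\delta(\gamma)=\gamma_*f_a\cdot f_b=\deg\big(\gamma\cdot (f_a\times f_b)\big)\in\Z.\]

\begin{lemma}\label{ldelta} The integer $\delta(\gamma)$ is divisible by $i(b)$. If $\gamma\in \sI^2(Y_a,Y_b)$, it is divisible by $i(a)\,i(b)$.
\end{lemma}

\begin{proof} The first claim follows from Proposition \ref{pindex}, as $\gamma_*f_a$ is a divisor class on $Y_b$.

For the second, extend scalars to $k$. We may assume $\gamma=\gamma_2\circ\gamma_1$, with $\gamma_1\in \sI(Y_{a,k},X_1)$ and $\gamma_2\in\sI(X_1,Y_{b,k})$. By Proposition \ref{pindex} and Corollary \ref{cact} b), the cycle $\gamma_{1*}f_a$ is algebraically equivalent to $i(a)\,c$ for some $c\in CH_1(\bar X_1)$. Then $\delta(\gamma)=i(a)\,(\gamma_{2*}c\cdot f_b)$, and we apply \eqref{eqdiv} to $Y_b$.
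\end{proof}

\subsection{The hypothesis on the characteristic is necessary} We say that a pair $(A,\sim)$ is \emph{fine} if it dominates $A\otimes_\Z(\Z,\num)$, that is, if the projections onto the groups $\sZ^\num_*(X,\Z)\otimes A$ factor through $\sim$. Rational and algebraic equivalence are fine for every $A$. So is numerical equivalence for $A=\Z$.

\begin{thm}\label{tcounter} Let $F$ be imperfect, let $a\in F-F^p$ and let $q=p^n\ge 3$. Put $C=C_a$ and $Y=Y_a$.\\
a) For any fine pair $(A,\sim)$, the module $\sI(Y,Y)/\sI^2(Y,Y)$ surjects onto $A/qA$.\\
b) For the pair $(A,\rat)$, so does the module $\sI(C,Y)/\sI^2(C,Y)$.\\
c) For the pair $(\Z,\rat)$, there is $\gamma_0\in \sI(Y,Y)$ such that $\phi^j_Y\circ\gamma_0\notin \sL$ whenever $2j<n$.
\end{thm}

\begin{proof} Let $L=F(a^{1/q})$. This extension is purely inseparable of degree $q$, and $i(a)=q$.

a) Let $\gamma_0$ be the push-forward of $[D\times_LD]$ under $(Y\times Y)_L\to Y\times Y$. It lies in $\sI(Y,Y)$. Its extension to $\bar k$ is $q[\bar D\times\bar D]$, so $\delta(\gamma_0)=q$. By Lemma \ref{ldelta},
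\[\epsilon=\delta/q:\sZ_2^\num(Y\times Y,\Z)\to\Z\]
is a well-defined homomorphism which sends $\gamma_0$ to $1$ and $\sI^2(Y,Y)$ into $q\Z$. Since the pair is fine, $\epsilon\otimes A$ is defined on $\sM(h(Y),h(Y))$. Its reduction modulo $q$ gives the required surjection.

b) For $\gamma\in CH_1(C\times Y)$, consider the class $\gamma^*f_a\in \Pic(C_k)$. We first show that it is divisible by $q$ if $\gamma\in \sI^2$. Extending scalars to $k$, we may assume that $\gamma=\gamma_2\circ[V]$, where $\gamma_2\in \sI(X_1,Y_k)$ and $V$ is a curve in $x'\times X_1$ for some closed point $x'$ of $C_k$. View $V$ as a curve over $k(x')$, and let $c\in CH_1(\bar X_1)$ be its extension along $k(x')\subset\bar k$. Then
\[\gamma^*f_a=(c\cdot \gamma_2^*f_a)\,[x']=(\gamma_{2*}c\cdot f_a)\,[x'],\]
which is divisible by $q$ by \eqref{eqdiv}.

Now let $\gamma'_0\in \sI(C,Y)$ be the push-forward of $[P\times_L D]$. Then $\gamma_0'^*f_a=[x]$, where $x$ is the closed point of $C_k$ under $P$. The class $[x]$ has order exactly $q$ in $\Pic(C_k)/q$. Indeed, suppose $(q/p)[x]=q\xi$ with $\xi\in\Pic(C_k)$. Over $\bar k$ we have $[x]=qP$, so $\xi=(q/p)P$ by Lemma \ref{lC} b). This contradicts Lemma \ref{lC} c).

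As $\Z/q$ is self-injective, there is a homomorphism $\lambda:\Pic(C_k)\to \Z/q$ with $\lambda([x])=1$. The map $\gamma\mapsto\lambda(\gamma^*f_a)$ kills $\sI^2(C,Y)$ and sends $\gamma_0'$ to $1$. It remains to tensor it with $A$.

c) Apart from the coefficient $a$, our constructions are defined over $\F_p$. Hence $Y^{(j)}=Y_b$ with $b=a^{p^j}$, and $i(b)=q/p^j$. By Lemma \ref{lfrob} a), the Frobenius $\phi^j$ sends the cycle $\bar D$ to $p^j$ times a section of $\bar Y_b$. So $\delta(\phi^j_Y\circ\gamma_0)=qp^j$. If $\phi^j_Y\circ\gamma_0$ lies in $\sL\subseteq\sI^2$, Lemma \ref{ldelta} shows that $q^2/p^j$ divides $qp^j$. This means $2j\ge n$.
\end{proof}

\begin{cor}\label{csharp} Let $F$ be imperfect and let $(A,\sim)$ be a fine pair. The following conditions are equivalent:
\begin{thlist}
\item $p$ is invertible in $A$.
\item $\sL=\sI$.
\item There is a set $S$ of morphisms of $\sM$, invertible modulo $\sI$, such that the functor $S^{-1}\sM\to \sM/\sI$ is faithful.
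\item $\sI^2=\sI$.
\end{thlist}
\end{cor}

\begin{proof} For (i) $\Rightarrow$ (ii), see Remark \ref{rmain} 1). For (ii) $\Rightarrow$ (iii), take $S=S_b^w$, since $(S_b^w)^{-1}\sM=\sM/\sL$ \cite[Prop. 2.2.3]{KS}.

A morphism which is invertible modulo $\sI$ is invertible modulo $\sI^2$, because $(1-e)(1+e)=1-e^2$. So, for $S$ as in (iii), the projection $\sM\to\sM/\sI^2$ factors through $S^{-1}\sM$. By faithfulness, the members of $\sI$ vanish in $S^{-1}\sM$, hence in $\sM/\sI^2$. This proves (iii) $\Rightarrow$ (iv). Finally, (iv) $\Rightarrow$ (i) follows from Theorem \ref{tcounter} a).
\end{proof}

\begin{rk} The same argument shows that $\gamma'_0$ is nonzero in the category $S_b^{-1}\Chow^\eff(F,\Z)$, although its image in $CH_0(Y_{F(C)})$ is $0$. Its order there is at least $q$, so the kernel of $S_b^{-1}\Chow^\eff(F,\Z)\to \Chow^\eff(F,\Z)/\sI$ has unbounded exponent.
\end{rk}

\section{Low dimensions}\label{s4}

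The pair $(A,\sim)$ is again arbitrary.

\subsection{Correspondences to a surface} The surface of Theorem \ref{tcounter} has a N\'eron--Severi class which is not defined over $F_s$. For correspondences to a surface, this is the only possible cause of failure, and $\sI/\sI^2$ is the whole obstruction.

\begin{thm}\label{tsurf} Let $F$ be any field of characteristic $p$, and let $X,Y$ be smooth projective varieties with $\dim Y\le 2$.\\
a) We have $\sL(X,Y)=\sI^2(X,Y)$.\\
b) If $\Pic(Y_{F_s})\to \NS(\bar Y)$ is surjective, then $\sL(X,Y)=\sI(X,Y)$. This applies if $F$ is perfect, if $\dim Y\le 1$, or if the Picard scheme of $Y$ is smooth.
\end{thm}

Let $Y$ be a smooth, projective, geometrically connected surface and let $K/F$ be an extension. Call an element of $\Pic(Y_K)$ \emph{separable} if its class in $\NS(Y_{\bar K})=\NS(\bar Y)$ comes from $\Pic(Y_{F_s})$.

\begin{lemma}\label{lsurf} Let $Y$ be such a surface. Let $X$ be a smooth projective variety of dimension $d$, and let $Z\subset X$ be a prime divisor with function field $K$. Let $\theta\in CH_d(Z\times Y)$ be a class whose generic fibre $\theta_K\in \Pic(Y_K)$ is separable. Then the image of $\theta$ in $CH_d(X\times Y)$ lies in $\sL(X,Y)$.
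\end{lemma}

\begin{proof} Note that a product cycle $\alpha\times\beta$ of dimension $d$ on $X\times Y$, with $\dim\beta=r\ge 1$, factors through $\bL^{\otimes r}$. If $\theta_K=0$, then $\theta$ is a combination of $d$-dimensional subvarieties not dominating $Z$. These are of the form $Z_1\times Y$, so they lie in $\sL$. Thus the class of $\theta$ modulo $\sL$ depends only on $\theta_K$.

Let $Q$ be the connected component of $(\Pic_{Y/F})_\red$ containing the $K$-point $\theta_K$. The scheme $(\Pic^0_{Y/F})_\red$ is an abelian variety, even if $F$ is imperfect \cite[Prop. 3.1 and Cor. 3.2]{fga}. The scheme $Q_{F_s}$ is reduced and, by hypothesis, each of its connected components has a rational point. These components are therefore translates of this abelian variety, and $Q$ is smooth and projective.

Adding to $\theta$ a cycle $Z\times H$ with $H$ sufficiently ample replaces $Q$ by a translate. So we may assume that the line bundles parametrised by $Q$ are globally generated and have no higher cohomology. Let $T$ be the inverse image of $Q$ in the scheme of effective divisors of $Y$. Over $F_s$ there is a Poincar\'e bundle, and $T_{F_s}$ is the bundle of lines in its direct image on $Q_{F_s}$ \cite[\S 3]{kleiman}. Hence $T$ is a smooth projective $F$-variety. It carries a universal divisor $\sD\subset T\times Y$, flat over $T$.

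The line bundle $\theta_K$ has a nonzero section, whose divisor defines a rational map $Z\ttto T$. Let $\alpha\subset Z\times T$ be the closure of its graph; it has dimension $d-1$. The composition
\[h(X)\xrightarrow{\ \alpha\ } h(T)(1)\xrightarrow{\ \sD\ } h(Y)\]
is represented by the push-forward of $[\alpha\times_T\sD]$. This is a cycle on $Z\times Y$ whose generic fibre has class $\theta_K$. We conclude by the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsurf}] We may assume $(A,\sim)=(\Z,\rat)$ and $\dim X\ge 1$.

Let $F'$ be the field of constants of $Y$. The identification $X\times Y=X_{F'}\times_{F'}Y$ sends $\sI(X,Y)$ and $\sI^2(X,Y)$ into their analogues over $F'$. Conversely, a factorisation through $h(T)(1)$ over $F'$ gives one over $F$, because $T$ is smooth projective over $F$ and $T\times_{F'}Y$ is open and closed in $T\times Y$. So we may assume $Y$ geometrically connected.

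If $\dim Y=0$, then $\sI(X,Y)=0$. If $\dim Y=1$, then $\sI(X,Y)$ is generated by cycles $Z\times Y$, which lie in $\sL$. Let $\dim Y=2$. Under the hypothesis of b) every class is separable, so b) follows from Lemma \ref{lsurf}. (If the Picard scheme is smooth, each of its components over $F_s$ has a rational point, so the hypothesis holds.)

For a), consider $\gamma_2\circ[V]$, where $\gamma_2\in\sI(X_1,Y)$ and $V\subseteq Z\times X_1$ for some prime divisor $Z$ of $X$, with function field $K$. As $X_1$ and $Y$ are smooth, this composition is the image of a class $\theta\in CH_{\dim X}(Z\times Y)$ such that $\theta_K=\gamma_{2*}[V_K]$. Over $\bar K$, the $1$-cycle $[V_K]$ is algebraically equivalent to a cycle defined over $\bar F$: spread it out and specialise. By Corollary \ref{cact} a), $\theta_K$ is separable, and Lemma \ref{lsurf} applies.
\end{proof}

\begin{cor} If $\dim Y\le 2$, the functor $\sM/\sL\to S_b^{-1}\sM$ is bijective on morphisms from $h(X)$ to $h(Y)$, for any $F$, any adequate pair and any $X$.
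\end{cor}

\begin{proof} It is full by \cite[Prop. 2.2.3]{KS}. As in the proof of Corollary \ref{csharp}, the projection $\sM/\sL\to\sM/\sI^2$ factors through it. So injectivity follows from Theorem \ref{tsurf} a).
\end{proof}

\subsection{Perfect fields} We end by recording what resolution of singularities gives.

\begin{prop}\label{pperf} Let $F$ be perfect. If $\dim X\le 4$ or $\dim Y\le 2$, then $\sL(X,Y)=\sI(X,Y)$ for every adequate pair.
\end{prop}

\begin{proof} The second case is Theorem \ref{tsurf} b). In the first, a proper closed subvariety $Z$ of $X$ has dimension $\le 3$. By Cossart and Piltant \cite{cp1,cp2}, there is a birational morphism $T\to Z$ with $T$ smooth projective. Apply Lemma \ref{lalt} with $N=1$.
\end{proof}

\begin{rk} The same argument works for any $X$ whose proper subvarieties have smooth projective resolutions. Perry and Schreieder have sketched a proof that such resolutions exist over perfect fields when $p$ is large with respect to the dimension \cite{ps}; we have not used this. For $F$ perfect, $\dim X\ge 5$ and $\dim Y\ge 3$, we do not know in general whether one can take $n=0$ in Theorem \ref{tmain} a).
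\end{rk}

\end{document}
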